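\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title[Fixation and coexistence: a short proof]{Fixation and coexistence for $\Lambda$-Wright--Fisher processes with general selection: a short proof without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 92D15, 60J25; secondary 60G44}
\keywords{$\Lambda$-Wright--Fisher process, frequency-dependent selection, environmental selection, Lyapunov function, stochastic monotonicity}

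\begin{document}

\begin{abstract}
Cordero, Hummel and V\'echambre classified the long-term behavior of $\Lambda$-Wright--Fisher processes with dust, frequency-dependent selection and two-sided environmental shocks. The signs of two explicit constants decide whether a given type is lost, a random type is lost, or both types coexist. Their proof uses a Siegmund dual, fluctuation theory of L\'evy processes and renewal arguments. We give a short, self-contained proof that uses only the forward process. The behavior near the boundary is read off from the functions $x^a$ and $\log x$, and convergence to equilibrium follows from monotonicity and a variance identity. The logarithmic moment conditions in the original theorem turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$\Lambda$-Wright--Fisher process} $X=(X_t)_{t\ge0}$ models the frequency of one of two alleles in an infinite population where a single parent can replace a positive fraction of all individuals. A finite measure $\Lambda$ on $[0,1]$ governs these neutral events. Selection can enter through a frequency-dependent drift, and through environmental shocks that favor one allele or the other. The basic question is whether an allele is eventually lost, and if so, which one.

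\smallskip

For constant selection and no environment, the answer depends on a threshold for the strength of selection \cite{DEP12,Fou13,Gri14}. Special classes of frequency-dependent drifts were handled by moment duality \cite{GS18} and by Bernstein duality \cite{CHS22}. Cordero, Hummel and V\'echambre \cite{CHV25} then treated general drifts and two-sided shocks under the dust condition
\begin{equation}\label{eq:dust}
\int_{[0,1]}r^{-1}\Lambda(\dd r)<\infty\quad\text{and}\quad\Lambda(\{1\})=0.
\end{equation}
Their main theorem distinguishes four regimes. In one of them, selection keeps both alleles in the population forever.

\smallskip

The proof in \cite{CHV25} is long. It constructs the Siegmund dual of $X$, compares the dual with L\'evy processes near the boundary, and applies fluctuation theory. It also analyzes renewal times, merging of trajectories, and successive visits of the dual to the boundary region. The subsequent works \cite{CHV26,CV25,Hum26} rely on duality as well, and we know of no other proof of the full classification.

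\smallskip

Our aim is to prove the classification directly. We use three observations. First, applying the generator to $x^a$ and to $\log x$ shows whether $0$ attracts or repels nearby trajectories. Second, a burst of neutral events carries $X$ close to either boundary point with positive probability. Together with L\'evy's zero--one law, this settles the three regimes in which an allele is lost. Third, in the coexistence regime, the variance of $x\mapsto\E_x[f(X_t)]$ under a stationary distribution is non-increasing in $t$. For monotone $f$, its decrements control the oscillation of that function, which yields convergence to equilibrium.

\section{Main result}\label{sec:main}

Let $\Theta$ be the set of triples $(\Lambda,\mu,\sigma)$ such that $\Lambda\ne0$ is a finite measure on $[0,1]$ satisfying \eqref{eq:dust}, $\mu$ is a measure on $(-1,1)$ with $\mu(\{0\})=0$ and $\int|r|\,\mu(\dd r)<\infty$, and $\sigma\in\mathcal C^1([0,1])$. Throughout, we fix $(\Lambda,\mu,\sigma)\in\Theta$ and write $\nu(\dd r):=r^{-2}\Lambda(\dd r)$, which is a non-zero measure on $(0,1)$. Then
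\[
M:=\|\sigma\|_\infty+\int r\,\nu(\dd r)+\int|r|\,\mu(\dd r)\in(0,\infty).
\]
Let $N$ and $S$ be independent Poisson measures on $[0,\infty)\times(0,1)^2$ and $[0,\infty)\times(-1,1)$, with intensities $\dd t\,\nu(\dd r)\,\dd u$ and $\dd t\,\mu(\dd r)$. Let $(\mathcal F_t)$ be their augmented filtration. The process $X$ is the $[0,1]$-valued solution of
\begin{equation}\label{eq:SDE}
\begin{split}
\dd X_t={}&X_t(1-X_t)\sigma(X_t)\,\dd t+\int_{(0,1)^2}r\big(\ind{u\le X_{t-}}-X_{t-}\big)\,N(\dd t,\dd r,\dd u)\\
&+\int_{(-1,1)}rX_{t-}(1-X_{t-})\,S(\dd t,\dd r).
\end{split}
\end{equation}
We write $\P_x$ and $\E_x$ when $X_0=x$. An atom of $N$ or $S$ moves $X$ by at most $|r|$. Since $M<\infty$, the paths of $X$ have finite variation on bounded time intervals.

\subsection{Boundary classification}

For $b\in\{0,1\}$, set $A_b:=\{\lim_{t\to\infty}X_t=b\}$. The point $b$ is \emph{attractive} if $\P_x(A_b)>0$ for all $x\in(0,1)$, and \emph{repelling} if $\P_x(A_b)=0$ for all $x\in(0,1)$. The two constants introduced in \cite{CHV25} can be written as
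\begin{align*}
C_0&:=\sigma(0)+\int\log(1+r)\,\mu(\dd r)+\int\log(1-r)\,\nu(\dd r),\\
C_1&:=-\sigma(1)+\int\log(1-r)\,\mu(\dd r)+\int\log(1-r)\,\nu(\dd r).
\end{align*}
Both belong to $[-\infty,\infty)$. The four parameter regions are
\begin{align*}
\Theta_0&:=\{C_0<0,\ C_1>0\},&\Theta_1&:=\{C_0>0,\ C_1<0\},\\
\Theta_2&:=\{C_0<0,\ C_1<0\},&\Theta_3&:=\{C_0>0,\ C_1>0\}.
\end{align*}

\begin{theo}[Boundary classification]\label{thm:main}
Let $X$ solve \eqref{eq:SDE} with $X_0=x\in(0,1)$.
\begin{enumerate}
\item[(0)] In $\Theta_0$, $X_t\to0$ almost surely. Thus $0$ is attractive and $1$ is repelling.
\item[(1)] In $\Theta_1$, $X_t\to1$ almost surely. Thus $1$ is attractive and $0$ is repelling.
\item[(2)] In $\Theta_2$, $X_t$ converges almost surely to a limit in $\{0,1\}$, and both points are attractive.
\item[(3)] In $\Theta_3$, both points are repelling. There is a unique stationary distribution $\pi$ with $\pi((0,1))=1$, and $X_t$ converges in distribution to $\pi$.
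\end{enumerate}
\end{theo}

\begin{remark}[Comparison with the original statement]
Theorem~\ref{thm:main} contains \cite[Thm.~2.1]{CHV25}. In part (0), that theorem also assumes that $|\log(1-r)|^{1+\gamma}$ is integrable on $(1/2,1)$ with respect to $\nu$ and $\mu$ for some $\gamma>0$, and it makes the symmetric assumption in part (1). We need neither. The dual process yields further theorems in \cite{CHV25}, on decay rates and on a representation of the fixation probability. We do not reprove those here.
\end{remark}

We use no result of \cite{CHV25}, but our arguments have the following precedents.

\smallskip

\emph{Lyapunov functions.} Testing the stability of a fixed point with small powers and logarithms is a classical technique \cite{Kha12}. The function $-\log(1-x)$ has been applied to $\Lambda$-Fleming--Viot processes in \cite{GS20}. In the language of stochastic persistence and extinction \cite{SBA11,Ben18,FS24}, $C_0$ and $C_1$ are invasion rates, and the occupation-measure argument of Section~\ref{sec:existence} comes from that theory. For random homeomorphisms of an interval, the Lyapunov exponents at the endpoints play the same role \cite{GH17,CS20}.

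\smallskip

\emph{Monotone Markov processes.} The principle that monotonicity and mixing of the order imply convergence to equilibrium goes back to \cite{DF66}; see \cite{KS14,KS26} for general criteria. In Section~\ref{sec:convergence} we obtain the instance we need from the classical decomposition of variance. The mixing comes from Lemma~\ref{lem:reach}. Its idea, to force several large jumps while the remaining noise stays small, is also used for the dual process in \cite{CHV25}.

\subsection{Organization of the paper}

Section~\ref{sec:proof} states four auxiliary results and deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:key} proves the two that describe how $X$ approaches the boundary. Section~\ref{sec:coex} proves the one on coexistence. The remaining one collects routine facts about \eqref{eq:SDE} and is proved in Appendix~\ref{app}.

\section{Proof of the main result}\label{sec:proof}

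\subsection{Basic and long-term properties of $X$}

As noted in \cite{CHV25}, the model has a reflection symmetry. Let $\bar\mu$ be the image of $\mu$ under $r\mapsto-r$, and let $\bar\sigma(y):=-\sigma(1-y)$. Then $1-X$ solves \eqref{eq:SDE} with parameters $(\Lambda,\bar\mu,\bar\sigma)$. To see this, replace $u$ by $1-u$ in $N$ and $r$ by $-r$ in $S$, and note that almost surely no atom of $N$ has $u=X_{t-}$. The reflection exchanges $C_0$ and $C_1$ and preserves $\nu$ and $M$. Hence every statement about the point $0$ has a \emph{mirror image} at $1$.

We write $P_tf(x):=\E_x[f(X_t)]$, and $T_\eta:=\inf\{t\ge0:X_t>\eta\}$ for $\eta\in(0,1)$.

\begin{lemma}[Basic properties]\label{lem:basic}
For each $x\in[0,1]$, equation \eqref{eq:SDE} has a pathwise unique $[0,1]$-valued strong solution, and it is a strong Markov process. Moreover:
\begin{enumerate}
\item[(i)] If $f$ is continuous on $[0,1]$, so is $P_tf$. If $f$ is in addition non-decreasing, so is $P_tf$.
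\item[(ii)] The points $0$ and $1$ are absorbing. If $x\in(0,1)$, then almost surely $X$ stays in a compact subset of $(0,1)$ on each bounded time interval.
\end{enumerate}
\end{lemma}

\begin{lemma}[Reaching both ends]\label{lem:reach}
For each $\eps\in(0,1/2)$ there are $t_\eps,p_\eps>0$ such that
\[
\P_x(X_{t_\eps}\le\eps)\ge p_\eps\ \text{ for all }x\le1-\eps,\qquad
\P_x(X_{t_\eps}\ge1-\eps)\ge p_\eps\ \text{ for all }x\ge\eps.
\]
\end{lemma}

\begin{prop}[Behavior at $0$]\label{prop:zero}
\leavevmode
\begin{enumerate}
\item[(i)] If $C_0<0$, then $\inf_{x\in(0,1-\eps]}\P_x(A_0)>0$ for every $\eps\in(0,1)$. In particular, $0$ is attractive.
\item[(ii)] If $C_0>0$, there is $\eta\in(0,1)$ such that $\P_x(T_\eta<\infty)=1$ for all $x\in(0,1)$. Moreover, $0$ is repelling.
\end{enumerate}
\end{prop}

\begin{prop}[Equilibrium]\label{prop:equilibrium}
In $\Theta_3$ there is a stationary distribution $\pi$ with $\pi((0,1))=1$ such that, for every $x\in(0,1)$, the law of $X_t$ under $\P_x$ converges weakly to $\pi$.
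\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}: boundary classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be either $A_0$ or $A_0\cup A_1$, and set $h(x):=\P_x(A)$. By the Markov property and L\'evy's zero--one law, $h(X_n)=\P_x(A\mid\mathcal F_n)\to\mathbf 1_A$ almost surely. If $x\in(0,1)$, then $X_n\in(0,1)$ for all $n$, so $\mathbf 1_A\ge\inf_{(0,1)}h$ almost surely. Therefore
\begin{equation}\label{eq:01}
\inf_{(0,1)}h>0\quad\Longrightarrow\quad h=1\text{ on }(0,1).
\end{equation}

In $\Theta_2$, take $A=A_0\cup A_1$. Proposition~\ref{prop:zero}(i) and its mirror image show that both points are attractive, and that $h$ is bounded away from zero on $(0,1/2]$ and on $[1/2,1)$. Now \eqref{eq:01} gives (2).

In $\Theta_0$, take $A=A_0$. By the mirror image of Proposition~\ref{prop:zero}(ii), there is $\eta\in(0,1)$ such that, from any $x\in(0,1)$, the process almost surely enters $(0,1-\eta]$. The strong Markov property and Proposition~\ref{prop:zero}(i) give $h(x)\ge\inf_{(0,1-\eta]}h>0$. Now \eqref{eq:01} gives (0), and (1) is its mirror image.

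In $\Theta_3$, both points are repelling by Proposition~\ref{prop:zero}(ii) and its mirror image. Proposition~\ref{prop:equilibrium} provides $\pi$ and the convergence. If $\pi'$ is any stationary distribution carried by $(0,1)$, then $\pi'(f)=\pi'(P_tf)\to\pi(f)$ for all continuous $f$, so $\pi'=\pi$.
\end{proof}

\section{Key properties of $X$}\label{sec:key}

\subsection{Proof of Lemma~\ref{lem:reach}: reaching both ends}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Choose $\delta\in(0,1)$ with $\nu([\delta,1))>0$, and $n\ge1$ with $(1-\delta)^n\le\eps/2$. Call an atom $(t,r,u)$ of $N$ \emph{marked} if $r\ge\delta$ and $u>1-\eps/2$. The number $J_t$ of marked atoms up to time $t$ is a Poisson process with positive finite rate. Let $B_t$ be $\|\sigma\|_\infty t$ plus the sum of $|r|$ over all other atoms of $N$ and $S$ up to time $t$. Then $B$ is independent of $J$, and $\E[B_t]\le Mt$. Set $t_\eps:=\eps/(4M)$. By Markov's inequality, the event
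\[
\{B_{t_\eps}\le\eps/2\}\cap\{J_{t_\eps}\ge n\}
\]
has probability at least $p_\eps:=\frac12\P(J_{t_\eps}\ge n)>0$. We claim that on this event, if $x\le1-\eps$,
\begin{equation}\label{eq:push}
X_t\le(1-\delta)^{J_t}x+B_t\qquad\text{for all }t\le t_\eps.
\end{equation}
We argue by induction over the marked atoms. Between them, the increments of $X$ are at most those of $B$, so \eqref{eq:push} is preserved. Just before a marked atom $(t,r,u)$, the bound gives $X_{t-}\le1-\eps/2<u$. Hence $X_t=(1-r)X_{t-}\le(1-\delta)X_{t-}$, and \eqref{eq:push} is again preserved.

Taking $t=t_\eps$ in \eqref{eq:push} gives $X_{t_\eps}\le\eps$. The constants $t_\eps$ and $p_\eps$ depend only on $\eps$, $\nu$ and $M$, so the mirror image holds with the same constants.
\end{proof}

\subsection{A family of martingales}

To treat powers and the logarithm together, define for $a\in[0,1)$ and $q>0$
\[
\varphi_a(q):=\int_1^qy^{a-1}\,\dd y=\begin{cases}(q^a-1)/a,&a>0,\\ \log q,&a=0.\end{cases}
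\]
The function $\varphi_a$ is increasing, vanishes at $1$, and satisfies
\begin{equation}\label{eq:phi}
\varphi_a(q)\le q-1,\qquad\varphi_a(xq)-\varphi_a(x)=x^a\varphi_a(q).
\end{equation}
Set
\[
c(a):=\sigma(0)+\int\varphi_a(1+r)\,\mu(\dd r)+\int\varphi_a(1-r)\,\nu(\dd r),
\]
so that $c(0)=C_0$. The positive parts of the integrands are at most $|r|$, so both integrals converge absolutely whenever $c(a)>-\infty$. This is always the case for $a>0$, because then $|\varphi_a(q)|\le|q-1|/a$. Since $\varphi_a\downarrow\log$ as $a\downarrow0$, monotone convergence gives
\begin{equation}\label{eq:limit}
\lim_{a\downarrow0}c(a)=C_0,
\end{equation}
also when $C_0=-\infty$.

\begin{lemma}\label{lem:mart}
Let $a\in[0,1)$ with $c(a)>-\infty$. There is a continuous function $G_a$ on $[0,1]$, with $G_a(0)=c(a)$ and $G_a(1)=0$, such that for every $x\in(0,1)$
\[
\varphi_a(X_t)-\int_0^tX_s^a\,G_a(X_s)\,\dd s,\qquad t\ge0,
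\]
is a $\P_x$-martingale.
\end{lemma}

\begin{proof}
Suppose the current state is $y\in(0,1)$. An atom of $S$ multiplies it by $1+r(1-y)$. An atom of $N$ multiplies it by $1-r$ if $u>y$, and by $1+r(1-y)/y$ if $u\le y$. Accordingly, define
\begin{align*}
G_a(y):={}&(1-y)\sigma(y)+\int\varphi_a\big(1+r(1-y)\big)\,\mu(\dd r)\\
&+\int(1-y)\,\varphi_a(1-r)\,\nu(\dd r)+\int y\,\varphi_a\Big(1+\frac{r(1-y)}{y}\Big)\,\nu(\dd r).
\end{align*}
In absolute value, the three integrands are at most $|\varphi_a(1+r)|$, $|\varphi_a(1-r)|$ and $r$, respectively; the last bound comes from \eqref{eq:phi}. These bounds are integrable and do not depend on $y$. The third integrand also lies between $0$ and $y\varphi_a(1/y)$, which tends to $0$ as $y\to0$ because $a<1$. By dominated convergence, $G_a$ extends continuously to $[0,1]$, with $G_a(0)=c(a)$ and $G_a(1)=0$.

By Lemma~\ref{lem:basic}(ii), we may apply the chain rule for paths of finite variation:
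\[
\varphi_a(X_t)=\varphi_a(x)+\int_0^tX_s^a(1-X_s)\sigma(X_s)\,\dd s+\sum_{s\le t}\big(\varphi_a(X_s)-\varphi_a(X_{s-})\big).
\]
By \eqref{eq:phi}, a jump that multiplies the state by $q$ contributes $X_{s-}^a\varphi_a(q)$ to the sum. The three bounds above show that the sum of the absolute values of these contributions has finite expectation. Subtracting from the sum its compensator with respect to $N$ and $S$ therefore leaves a martingale. This compensator and the drift term add up to $\int_0^tX_s^aG_a(X_s)\,\dd s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:zero}: behavior at $0$}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
(i) By \eqref{eq:limit}, we can fix $a\in(0,1)$ with $c(a)<0$. Choose $\kappa>0$ and $\eta\in(0,1)$ such that $G_a\le-\kappa$ on $[0,\eta]$. By Lemma~\ref{lem:mart} and optional stopping,
\[
W_t:=X_{t\wedge T_\eta}^a+a\int_0^{t\wedge T_\eta}X_s^a\,|G_a(X_s)|\,\dd s
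\]
is a non-negative martingale, so it has a finite limit almost surely. Its second term is non-decreasing, so both terms have finite limits. On $\{T_\eta=\infty\}$ it follows that $X_t^a$ converges and that $\int_0^\infty X_s^a\,\dd s<\infty$, which forces $X_t\to0$. Moreover, $\eta^a\,\P_x(T_\eta\le t)\le\E_x[W_t]=x^a$ for all $t$. Thus
\[
\P_x(A_0)\ge\P_x(T_\eta=\infty)\ge1-(x/\eta)^a.
\]
It suffices to prove (i) for $\eps\le\eta/2$. For such $\eps$, Lemma~\ref{lem:reach} and the Markov property at time $t_\eps$ give $\P_x(A_0)\ge p_\eps(1-2^{-a})$ for all $x\in(0,1-\eps]$.

\smallskip

(ii) Lemma~\ref{lem:mart} now applies with $a=0$. Choose $\kappa>0$ and $\eta\in(0,1)$ such that $G_0\ge\kappa$ on $[0,\eta]$. By optional stopping,
\[
0\ge\E_x[\log X_{t\wedge T_\eta}]\ge\log x+\kappa\,\E_x[t\wedge T_\eta].
\]
Letting $t\to\infty$ gives $\E_x[T_\eta]<\infty$ for all $x\in(0,1)$. By the Markov property, $X$ almost surely exceeds $\eta$ after each integer time. Hence $\P_x(A_0)=0$.
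\end{proof}

\section{The case $\Theta_3$: Proof of Proposition~\ref{prop:equilibrium}}\label{sec:coex}

In this section $C_0>0$ and $C_1>0$.

\subsection{A stationary distribution in the interior}\label{sec:existence}

Apply Lemma~\ref{lem:mart} with $a=0$ to $X$ and to $1-X$, and call the resulting functions $G_0$ and $\bar G_0$. Then $H(y):=G_0(y)+\bar G_0(1-y)$ is continuous on $[0,1]$, with $H(0)=C_0$ and $H(1)=C_1$, and
\[
\log\big(X_t(1-X_t)\big)-\int_0^tH(X_s)\,\dd s
\]
is a martingale under $\P_{1/2}$. Let $\pi_t:=t^{-1}\int_0^t\P_{1/2}(X_s\in\cdot)\,\dd s$. Since $X_t(1-X_t)\le1/4$,
\[
\pi_t(H)=t^{-1}\,\E_{1/2}\big[\log\big(4X_t(1-X_t)\big)\big]\le0.
\]
As $[0,1]$ is compact, $\pi_t$ has a weak limit point $\pi_\infty$ as $t\to\infty$. For continuous $f$, the function $P_sf$ is continuous and $|\pi_t(P_sf)-\pi_t(f)|\le2s\|f\|_\infty/t$. Hence $\pi_\infty$ is stationary; this is the Krylov--Bogolyubov argument.

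We have $\pi_\infty(H)\le0$, whereas $H>0$ on $\{0,1\}$. Therefore $\pi_\infty((0,1))>0$. By Lemma~\ref{lem:basic}(ii), the process never passes between $(0,1)$ and $\{0,1\}$, so the conditioned measure $\pi:=\pi_\infty(\,\cdot\mid(0,1))$ is stationary too.

\subsection{Convergence to the stationary distribution}\label{sec:convergence}

Let $f$ be continuous and non-decreasing on $[0,1]$. Set $f_t:=P_tf$ and $v(t):=\pi(f_t^2)$. Since $\pi$ is stationary, for all $s,t\ge0$,
\begin{equation}\label{eq:var}
v(t)-v(t+s)=\pi\big(P_s(f_t^2)-(P_sf_t)^2\big)=\int\Var_x\big(f_t(X_s)\big)\,\pi(\dd x).
\end{equation}
Thus $v$ is non-increasing and non-negative, so for fixed $s$ the left-hand side tends to $0$ as $t\to\infty$.

Let $\eps\in(0,1/2)$ be so small that $\pi([\eps,1-\eps])>0$, and take $s=t_\eps$. Let $x\in[\eps,1-\eps]$, and let $Z,Z'$ be independent copies of $X_s$ under $\P_x$. By Lemma~\ref{lem:reach}, with probability at least $2p_\eps^2$ one of them is at most $\eps$ and the other is at least $1-\eps$. Since $f_t$ is non-decreasing by Lemma~\ref{lem:basic}(i),
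\[
\Var_x\big(f_t(X_s)\big)=\tfrac12\,\E\big[(f_t(Z)-f_t(Z'))^2\big]\ge p_\eps^2\,\big(f_t(1-\eps)-f_t(\eps)\big)^2.
\]
Inserting this in \eqref{eq:var} yields $f_t(1-\eps)-f_t(\eps)\to0$ as $t\to\infty$. Since $\eps$ can be arbitrarily small and $f_t$ is monotone, $f_t(x)-f_t(y)\to0$ for all $x,y\in(0,1)$. By stationarity and dominated convergence,
\[
P_tf(x)-\pi(f)=\int_{(0,1)}\big(f_t(x)-f_t(y)\big)\,\pi(\dd y)\longrightarrow0,\qquad x\in(0,1).
\]
Choosing $f(y)=y^k$ shows that all moments of $X_t$ converge to those of $\pi$. On $[0,1]$ this implies weak convergence, and Proposition~\ref{prop:equilibrium} is proved.\qed

\appendix

\section{Well-posedness and monotonicity: Proof of Lemma~\ref{lem:basic}}\label{app}

We use the standard approximation by processes with finitely many jumps.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The coefficients of \eqref{eq:SDE} are $g_0(x):=x(1-x)\sigma(x)$, $g_1(x,r,u):=r(\ind{u\le x}-x)$ and $g_2(x,r):=rx(1-x)$. For $x,y\in[0,1]$ they satisfy
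\begin{equation}\label{eq:lip}
\int_0^1|g_1(x,r,u)-g_1(y,r,u)|\,\dd u\le2r|x-y|,\qquad|g_2(x,r)-g_2(y,r)|\le|r|\,|x-y|.
\end{equation}
For $\delta\in[0,1)$, the \emph{$\delta$-equation} is \eqref{eq:SDE} with all atoms having $|r|\le\delta$ removed. Set $m(\delta):=\int_{(0,\delta]}r\,\nu(\dd r)+\int_{[-\delta,\delta]}|r|\,\mu(\dd r)$, so that $m(\delta)\downarrow m(0)=0$ as $\delta\downarrow0$.

Let $\delta'\le\delta$, and let $Z$ and $Z'$ be adapted $[0,1]$-valued solutions of the $\delta$-equation and the $\delta'$-equation, started at $x$ and $x'$. Put $D(t):=\E[\sup_{s\le t}|Z_s-Z'_s|]$ and $K:=\|g_0'\|_\infty+2M$. Subtract the two equations, and bound the effect of each atom with $|r|\le\delta$ by $|r|$. The compensation formula and \eqref{eq:lip} give $D(t)\le|x-x'|+t\,m(\delta)+K\int_0^tD(s)\,\dd s$. By Gronwall's lemma,
\begin{equation}\label{eq:gronwall}
D(t)\le\big(|x-x'|+t\,m(\delta)\big)e^{Kt}.
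\end{equation}

For $\delta>0$, finitely many atoms remain in each bounded time interval. A solution $X^\delta$ is then obtained by following the flow of $\dot x=g_0(x)$, and applying at each atom the map $x\mapsto(1-r)x+r\ind{u\le x}$ or $x\mapsto x+rx(1-x)$. The flow and both maps are non-decreasing self-maps of $[0,1]$ that fix $0$ and $1$. Hence $X_t^\delta$ is non-decreasing in the starting point $x$, and $0$ and $1$ are absorbing. Moreover, $g_0(x)\ge-\|\sigma\|_\infty x$, and each atom multiplies the state by at least $1-|r|$. Therefore
\begin{equation}\label{eq:lower}
\inf_{s\le t}X_s^\delta\ge x\,e^{-\|\sigma\|_\infty t}\prod(1-|r|),
\end{equation}
where the product runs over all atoms of $N$ and $S$ up to time $t$. It is almost surely positive, because $|r|<1$ and $\sum|r|<\infty$.

By \eqref{eq:gronwall}, as $\delta\to0$ the processes $X^\delta$ converge in $L^1$, uniformly on bounded time intervals, to an adapted c\`adl\`ag process $X$. By \eqref{eq:lip}, we can pass to the limit in the equation, so $X$ solves \eqref{eq:SDE}. With $\delta=0$, \eqref{eq:gronwall} gives pathwise uniqueness and the continuity of $x\mapsto X_t$ in $L^1$. Monotonicity, absorption and \eqref{eq:lower} pass to the limit. This proves (i), and (ii) follows from \eqref{eq:lower} and its mirror image.

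Finally, pathwise uniqueness and the stationary independent increments of $N$ and $S$ make $X$ a time-homogeneous Markov process. It is strongly Markov because its paths are right-continuous and $P_t$ preserves continuity.
\end{proof}

\end{document}
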